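\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\title{On the real zeros of Kostlan polynomials\\ with stationary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Kostlan polynomials
\[
P_n(x):=\sum_{k=0}^n \binom nk^{1/2}\xi_k\,x^k
\]
when $(\xi_k)$ is a stationary sequence with an arbitrary spectral measure $\mu$. Let $\theta_+$ and $\theta_-$ be the distances from $0$ and $\pi$ to the support of $\mu$. If the sequence is ergodic or Gaussian, the number $N_n(\R)$ of real zeros satisfies
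\[
\frac{N_n(\R)}{n}\xrightarrow{\ \mathbb L^1\ }\kappa(\theta_+)+\kappa(\theta_-),\qquad
\kappa(\theta):=\max\Big(0,\min\Big(\frac\theta\pi,\,1-\frac{3\theta}\pi\Big)\Big).
\]
The limiting proportion of real zeros is thus at most one half, and this value is attained. For Gaussian coefficients with $\theta_+=0$, we give an asymptotic formula for the expected number of positive zeros. Divided by $\sqrt n$, this number has a finite limit if and only if $\mu$ is regularly varying at the origin. Fractional Gaussian noise of Hurst index $H$ produces on average $\big(\frac12(1+\sqrt{2-2H})+o(1)\big)\sqrt n$ real zeros.
\end{abstract}

\section{Introduction}
Counting the real zeros of a random polynomial is one of the oldest problems shared by probability and analysis. It goes back to Littlewood and Offord \cite{LO} and to Kac \cite{Kac}, and its answer depends strongly on the basis in which the polynomial is expanded. With independent standard Gaussian coefficients and degree $n$, the mean number of real zeros is of order $\log n$ for the monomial basis and of order $n$ for the trigonometric one \cite{Dun}.

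Between these two lies the Kostlan, or elliptic, ensemble, in which $x^k$ carries the weight $\binom nk^{1/2}$. Its zeros are invariant in law under the rotations of the projective line, and they obey the square root law
\begin{equation}\label{sqrtlaw}
\E[N_n(\R)]=\sqrt n,
\end{equation}
see \cite{Kos,EK}. For independent coefficients the model is well understood. The law \eqref{sqrtlaw} holds asymptotically for large classes of non-Gaussian distributions \cite{BD,TV,FK}, and a central limit theorem was proved in \cite{Dal}.

\medskip
Stationary dependent coefficients have been investigated in the two other ensembles. For Kac polynomials, see \cite{Sam,Gle,Mat}, and \cite{Muk} for fractional Gaussian noise. For trigonometric polynomials, Angst, Dalmao and Poly \cite{ADP} showed that a continuous spectral density which is bounded below gives the same asymptotics as independence. Angst, Pautrel and Poly \cite{APP} then weakened this assumption and treated vanishing densities. On the complex side, Borichev, Nishry and Sodin \cite{BNS} found the angular distribution of the zeros of $\sum\xi_kz^k/k!$ for Gaussian stationary sequences and for bounded mixing ones; see also \cite{BBS}. With binomial weights, an equicorrelated model from game theory is studied in \cite{DTH}, but we know of no result for a general correlation function. This leaves open when the square root law survives dependence, and what replaces it when it does not.

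We answer both questions without any regularity assumption on the spectral measure $\mu$. Theorem \ref{thm1} gives the limiting proportion of real zeros, for every ergodic sequence of finite variance and every centered Gaussian stationary one. It is not monotone in the size of the spectral gap. The proportion $\kappa(\theta_+)$ of positive zeros increases up to $1/4$, reached at $\theta_+=\pi/4$, and returns to zero at $\theta_+=\pi/3$. For Gaussian coefficients without a gap at the origin, Theorem \ref{thm2} shows that the expected number of positive zeros equals, up to a small relative error and an additive logarithmic one,
\begin{equation}\label{defM}
M(n):=\frac1\pi\int_0^{n/2}\sqrt{\frac{a(\sigma)}{1-2\sigma/n}}\;d\sigma,\qquad
a(\sigma):=\frac{\int\theta^2e^{-\sigma\theta^2}d\mu(\theta)}{\int e^{-\sigma\theta^2}d\mu(\theta)}.
\end{equation}
Theorem \ref{thm3} deduces a necessary and sufficient condition for the square root law. Every rate of growth $n^\beta$ with $0<\beta\le1$ does occur. We do not look below the linear scale for non-Gaussian sequences, nor when $\theta_+\ge\pi/3$.

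In the Gaussian part, the Kac--Rice integrand is handled as in \cite{ADP}, through integrals of $\mu$ against non-negative kernels. In the linear regime we work with subharmonic limits and Hopf's lemma, as in \cite{BNS}. Real zeros are then produced by the winding of an analytic signal, a device that goes back to Logan, see \cite{EN}.

\medskip
Section 2 describes the model. Section 3 contains the estimates on the kernel. Section 4 determines the proportion of real zeros, and Section 5 treats Gaussian coefficients without a gap.

\section{The model and the assumptions}
Let $(\xi_k)_{k\in\mathbb Z}$ be a real, strictly stationary sequence with $\E[\xi_0^2]=1$. Its spectral measure $\mu$ is the even probability measure on $\T=\R/2\pi\mathbb Z$, identified with $(-\pi,\pi]$, such that $\E[\xi_k\xi_l]=\int e^{i(k-l)\theta}d\mu(\theta)$. We write $\xi_k=\int e^{ik\theta}dZ(\theta)$, where $Z$ is an orthogonal random measure with control measure $\mu$. Our only assumption is that
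\begin{equation}\label{hyp}
(\xi_k)\ \text{is ergodic, or it is a centered Gaussian sequence.}
\end{equation}
We set $\theta_+:=\operatorname{dist}(0,\supp\mu)$, $\theta_-:=\operatorname{dist}(\pi,\supp\mu)$, and
\[
c_n(k):=\binom nk^{1/2},\qquad P_n(z):=\sum_{k=0}^nc_n(k)\,\xi_kz^k .
\]
We denote by $N_n(I)$ the number of zeros of $P_n$ in $I$, counted with multiplicity, with $N_n(I)=0$ if $P_n\equiv0$. The numbers of positive and negative zeros are $N_n^+$ and $N_n^-$. The letters $c$ and $C$ stand for positive constants which may change from line to line.

For $h(\theta)=\sum_jh_je^{ij\theta}$ in $C^\infty(\T)$, consider the filtered sequence
\[
\xi^h_k:=\sum_jh_j\xi_{k+j}=\int e^{ik\theta}h(\theta)\,dZ(\theta).
\]
It is stationary and square integrable. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{growth}
|\xi^h_k|=O\big((1+|k|)^{1/2}\big).
\end{equation}
Assumption \eqref{hyp} is used through the following property.

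\begin{lem}\label{lem.rec}
Under \eqref{hyp}, if $h\in C^\infty(\T)$ does not vanish identically on $\supp\mu$, then
\begin{equation}\label{rec}
\frac1n\sum_{k=1}^n|\xi^h_k|^2\quad\text{converges almost surely to a positive limit.}
\end{equation}
\end{lem}

\begin{proof}
By Birkhoff's theorem, the limit is the conditional expectation of $|\xi_0^h|^2$ given the invariant $\sigma$-field. In the ergodic case it equals $\int|h|^2d\mu>0$. In the Gaussian case it is positive because $\xi^h_0\ne0$ almost surely.
\end{proof}

\section{The kernel and its asymptotics}
In the variable $w=t+iy=\log z$, we have
\begin{equation}\label{repr}
P_n(e^w)=\int\Phi_n(w+i\theta)\,dZ(\theta),\qquad \Phi_n(w):=\sum_{k=0}^nc_n(k)e^{kw}.
\end{equation}
To describe the size of $\Phi_n$, define for $|y|<\pi/2$
\[
g(w):=\tfrac12\log(1+e^{2w}),\qquad\text{so that}\qquad g''=2g'(1-g')=\frac1{2\cosh^2w}.
\]
Since $|1+e^{2w}|^2=1+2e^{2t}\cos2y+e^{4t}$, the function $\re g(t+iy)$ decreases with $|y|$, and
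\begin{equation}\label{drop}
g(t)-\re g(t+iy)=-\frac14\log\Big(1-\frac{\sin^2y}{\cosh^2t}\Big)\ge\frac12g''(t)\sin^2y .
\end{equation}
It reaches the value $t^+=\max(t,0)$ at $|y|=\beta(t)$, where $\beta(t)\in(\pi/4,\pi/3]$ is given by
\[
\cos2\beta(t)=-\tfrac12e^{-2|t|}.
\]
Let $u$ be the $2\pi i$-periodic function defined by
\[
u(t+iy):=\begin{cases}\re g(t+iy)&\text{if }|y|\le\beta(t),\\ t^+&\text{if }\beta(t)\le|y|\le\pi.\end{cases}
\]
It is Lipschitz, even in $y$, and non-increasing in $|y|\in[0,\pi]$.

We extend the weights by $c_n(s):=\big(n!/(\Gamma(s+1)\Gamma(n-s+1))\big)^{1/2}$. This function is holomorphic off $(-\infty,-1]\cup[n+1,\infty)$ and satisfies $c_n(n-s)=c_n(s)$. Let $S(p):=-p\log p-(1-p)\log(1-p)$. For bounded $p$ with $|\arg p|,|\arg(1-p)|\le2\pi/3$, Stirling's formula gives
\begin{equation}\label{stir1}
|c_n(np)|\le Cn^{1/4}\big|e^{nS(p)/2}\big|,
\end{equation}
and, when $n|p(1-p)|$ is large,
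\begin{equation}\label{stir2}
c_n(np)=\big(2\pi np(1-p)\big)^{-1/4}e^{nS(p)/2}\Big(1+O\Big(\frac1{n|p(1-p)|}\Big)\Big).
\end{equation}

\begin{lem}\label{lem.kernel}
For all $n\ge2$ and $w\in\mathbb C$,
\begin{equation}\label{upper}
|\Phi_n(w)|\le Cn^2e^{nu(w)},\qquad|\Phi_n'(w)|\le Cn^3e^{nu(w)}.
\end{equation}
Moreover, there is a constant $A_0$ such that, uniformly for $|y|\le\pi/8$ and $ng''(t)\ge A_0\log n$,
\begin{equation}\label{saddle}
\Phi_n(w)=(1+o(1))\big(4\pi ng''(w)\big)^{1/4}e^{ng(w)}.
\end{equation}
\end{lem}

\begin{proof}
The second bound in \eqref{upper} follows from the first by Cauchy's inequality on a circle of radius $1/n$. We may assume $0\le y\le\pi$. If $|t|\ge\log n$, then $c_n(k)\le n^{\min(k,n-k)/2}$ gives $|\Phi_n(w)|\le Ce^{nt^+}$. So let $|t|\le\log n$.

The function $f(s):=c_n(s)e^{sw}$ has exponential type at most $3\pi/2<2\pi$ in the strip $0\le\re s\le n$. The Abel--Plana formula \cite[Chapter 8]{Olv} therefore reads
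\[
\Phi_n(w)=\int_0^nf(s)\,ds+\frac{f(0)+f(n)}2+i\int_0^\infty\frac{f(ir)-f(-ir)-f(n+ir)+f(n-ir)}{e^{2\pi r}-1}\,dr.
\]
Since $|\Gamma(n+1-ir)|\ge n!\,|\Gamma(1-ir)|$, we have $|c_n(ir)|\le|\Gamma(1+ir)|^{-1}\le e^{\pi|r|/2}$. Also $|f'/f|\le C\log n$ at the points $ir$ and $n+ir$ with $|r|\le1$. Hence
\begin{equation}\label{plana}
\Phi_n(w)=\int_0^nf(s)\,ds+O\big(e^{nt^+}\log n\big).
\end{equation}

Put $y':=\min(y,\beta(t))$ and $w':=t+iy'$. We move the path of integration to
\[
s=np,\qquad p=g'(\omega),\qquad \omega=\tau+iy',\quad\tau\in\R .
\]
As $p/(1-p)=e^{2\omega}$, this is a circular arc of length $O(n)$ in the closed upper half-plane, on which \eqref{stir1} applies. On this arc $|e^{sw}|\le|e^{sw'}|$, and
\[
\tfrac12S(p)+pw'=g(\omega)+(t-\tau)g'(\omega)=:\varphi(\tau),\qquad\varphi'(\tau)=(t-\tau)g''(\omega).
\]
The sign of $\re g''(\omega)$ is that of $1+\cosh2\tau\cos2y'$. This quantity is positive on an interval and negative outside its closure. The interval contains $t$, because $\cos2y'\ge-\frac12e^{-2|t|}$. Thus the only local maximum of $\re\varphi$ is at $\tau=t$, and
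\[
\re\varphi\le\max\big(\re\varphi(-\infty),\re\varphi(t),\re\varphi(+\infty)\big)=\max\big(0,\re g(w'),t\big)=u(w).
\]
With \eqref{stir1} and \eqref{plana}, this proves \eqref{upper}.

Now let $y\le\pi/8$, so that $w'=w$, and let $\sigma:=ng''(t)\ge A_0\log n$, which forces $|t|\le\log n$. We have $\re g''(\omega)\ge|g''(\omega)|/\sqrt2$, and $|g''(\omega)|\asymp g''(t)$ for $|\tau-t|\le1$. Consequently
\[
n\re\big(\varphi(\tau)-\varphi(t)\big)\le-c\,\sigma\min\big((\tau-t)^2,1\big).
\]
We also have $n(\re g(w)-t^+)\ge\frac n4\log(1+\sqrt2e^{-2|t|})\ge c\,\sigma$. For $A_0$ large, both the range $|\tau-t|\ge1$ and the error in \eqref{plana} are therefore $o(|e^{ng(w)}|)$. By \eqref{stir2}, what remains is
\[
\int_{t-1}^{t+1}\big(1+O(1/\sigma)\big)\,\pi^{-1/4}\big(ng''(\omega)\big)^{3/4}e^{n\varphi(\tau)}\,d\tau .
\]
For $\tau=t+x/\sqrt\sigma$, we have $n(\varphi(\tau)-\varphi(t))=-\frac{g''(w)}{2g''(t)}x^2+O(|x|^3/\sqrt\sigma)$, and the real part is at most $-cx^2$. Laplace's method thus applies uniformly and gives \eqref{saddle}.
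\end{proof}

\begin{rem}
Take logarithms in \eqref{saddle} and use Cauchy's inequality on discs of radius $\pi/16$. For $n$ large, $|y|\le\pi/16$ and $ng''(t)\ge2A_0\log n$, we get $\Phi_n(w)\neq0$ and
\begin{equation}\label{logder}
(\log\Phi_n)''(w)=ng''(w)+O(1).
\end{equation}
\end{rem}

\section{Asymptotics of the proportion of real zeros}
In Lemmas \ref{lem.edge} to \ref{lem.count}, $(\xi_k)$ is any real stationary sequence with $\E[\xi_0^2]=1$ for which the conclusion of Lemma \ref{lem.rec} holds. We write $\gamma:=\theta_+$. Given a real function $m\in C^\infty(\T)$ with $m(\gamma)\ne0$, we set
\[
Q_n(z):=\sum_{k=0}^nc_n(k)\,\xi^m_kz^k .
\]
The choice $m=1$ gives $P_n$.

We use the following compactness theorem \cite[Theorem 4.1.9]{Hor}. Let $(v_n)$ be subharmonic functions on $\mathbb C$ which are locally uniformly bounded above. Either they tend to $-\infty$ locally uniformly, or a subsequence converges in $\mathbb L^1_{\rm loc}$ to a subharmonic function $v$. Along such a subsequence, for every compact set $K$ and continuous function $f$,
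\begin{equation}\label{hartogs}
\limsup_n\ \sup_K(v_n-f)\le\sup_K(v-f).
\end{equation}

Take $v_n=\frac1n\log|Q_n|$. Almost surely, these functions are locally uniformly bounded above by \eqref{growth}. No subsequence tends to $-\infty$, since $\max_{|z|=1}|Q_n|\ge|\xi^m_k|$ for $0\le k\le n$ and some $\xi_k^m$ is non-zero by \eqref{rec}. We call the subsequential limits $v$ the \emph{limit functions} of $Q_n$. Along the corresponding subsequence, the counting measure of the zeros divided by $n$ converges vaguely to $\frac1{2\pi}\Delta v$. Unless stated otherwise, we view $v$ as a function of $w=\log z$.

\begin{lem}\label{lem.edge}
Almost surely, every limit function $v$ of $Q_n$ satisfies
\begin{equation}\label{major}
v(w)\le\max_{\theta\in\supp(m^2\mu)}u(w+i\theta)\le g(t),\qquad w=t+iy\in\mathbb C,
\end{equation}
and $v(t-i\gamma)=g(t)$ for all $t\in\R$.
\end{lem}

\begin{proof}
Let $U_m(w)$ be the maximum in \eqref{major}. By \eqref{upper},
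\[
\E|Q_n(e^w)|^2=\int|\Phi_n(w+i\theta)|^2m^2d\mu\le Cn^4e^{2nU_m(w)}.
\]
By Fubini's theorem, almost surely $\sum_nn^{-6}e^{-2nU_m(w)}|Q_n(e^w)|^2$ is finite for almost every $w$. So $v\le U_m$ almost everywhere, hence everywhere, since $v$ is subharmonic and $U_m$ is continuous.

Suppose that $v(t_0-i\gamma)<g(t_0)$ for some $t_0$. By upper semicontinuity and \eqref{hartogs}, there is $\delta>0$ such that, for large $n$ in the subsequence,
\begin{equation}\label{small}
|Q_n(e^{t-i\theta})|\le e^{n(g(t)-\delta)}\qquad\text{for }|t-t_0|\le\delta,\ |\theta-\gamma|\le\delta .
\end{equation}
Choose $h\in C^\infty(\T)$ supported in $[\gamma-\delta,\gamma+\delta]$ with $h(\gamma)\ne0$, from a countable family fixed in advance. Let $k$ be an integer such that $k/n=g'(t)$ for some $t\in[t_0-\delta,t_0+\delta]$. Put $b_j:=c_n(k+j)e^{jt}/c_n(k)$ if $0\le k+j\le n$, and $b_j:=0$ otherwise. Then
\begin{equation}\label{invert}
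\sum_jh_jb_j\,\xi^m_{k+j}=\frac1{2\pi c_n(k)e^{kt}}\int_\T Q_n(e^{t-i\theta})e^{ik\theta}h(\theta)\,d\theta .
\end{equation}
The numbers $c_n(l)^2e^{2lt-2ng(t)}$, $0\le l\le n$, form the binomial distribution with parameters $n$ and $k/n$, whose mode is $k$. Hence $b_j\le1$ and $c_n(k)e^{kt}\ge e^{ng(t)}/\sqrt{n+1}$. By \eqref{small}, the quantity \eqref{invert} is $O(\sqrt ne^{-\delta n})$.

For $0\le j\le n-k$ we have
\[
b_j^2=\prod_{l=0}^{j-1}\frac{1-l/(n-k)}{1+(l+1)/k},
\]
and a symmetric formula holds for negative $j$. Since $k/n$ stays away from $0$ and $1$, it follows that $0\le1-b_j\le Cj^2/n$ for all $j\in\mathbb Z$. With \eqref{growth} we obtain
\[
|\xi^{mh}_k|=\Big|\sum_jh_j\xi^m_{k+j}\Big|\le C\sqrt ne^{-\delta n}+\frac Cn\sum_jj^2|h_j|(n+|j|)^{1/2}=O(n^{-1/2}).
\]
This holds for all $k$ between $ng'(t_0-\delta)$ and $ng'(t_0+\delta)$, and for infinitely many $n$. It contradicts \eqref{rec} for the filter $mh$, which does not vanish at $\gamma\in\supp\mu$.
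\end{proof}

The equality on the line $y=-\gamma$ propagates into the gap.

\begin{lem}\label{lem.hopf}
Let $v$ be as in Lemma \ref{lem.edge} and let $y_0>-\gamma$. If $v(w)\le u(w+i\gamma)$ for $-\gamma<y<y_0$, then $v(w)=\re g(w+i\gamma)$ in the domain
\[
G:=\{t+iy:\ -\gamma<y<y_0,\ y+\gamma<\beta(t)\}.
\]
\end{lem}

\begin{proof}
The function $f(w):=v(w)-\re g(w+i\gamma)$ is subharmonic in $G$ and near $-i\gamma$. We have $f\le0$ in $G$ and $f(-i\gamma)=0$. By \eqref{major} and \eqref{drop}, we also have $f\le C(y+\gamma)^2$ near $-i\gamma$.

If $f\not\equiv0$ in the connected set $G$, then $f<0$ there. Hopf's lemma then gives $f\le-c\,(y+\gamma)$ in a small upper half-disc centered at $-i\gamma$. The mean of $f$ over the circle with center $-i\gamma$ and radius $r$ is thus at most $-cr/\pi+O(r^2)$. For small $r$ this is less than $f(-i\gamma)$, which is impossible.
\end{proof}

When the gap is wider than $\pi/4$, the size of $P_n$ at small positive points is governed by the branch point of $c_n$ at $s=-1$.

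\begin{lem}\label{lem.branch}
Suppose that $\gamma>\pi/4$. For every fixed, sufficiently negative $t$, we have $\frac1n\log|P_n(e^t)|\to0$ almost surely.
\end{lem}

\begin{proof}
View $Z$ as a measure on $[\gamma,2\pi-\gamma]$ and set $\zeta(s):=\int e^{is(\theta-\pi)}dZ(\theta)$. Expanding the exponential shows that $\zeta$ is almost surely an entire function. It satisfies $\zeta(k)=(-1)^k\xi_k$, so $\zeta\not\equiv0$ by \eqref{rec}. Since $\E|\zeta(s)|^2\le e^{2(\pi-\gamma)|\im s|}$, the function $|\zeta(s)|^2e^{-2(\pi-\gamma)|\im s|}(1+|s|)^{-4}$ is almost surely integrable over $\mathbb C$. By the sub-mean value inequality, for some random constant $C$,
\[
|\zeta(s)|\le C(1+|s|)^2e^{(\pi-\gamma)|\im s|}.
\]

Put $\varepsilon:=\gamma-\pi/4$ and let $R$ be the rectangle $[-\frac32,n+\frac12]\times[-\varepsilon n,\varepsilon n]$ slit along $[-\frac32,-1]$. By the residue theorem,
\[
P_n(e^t)=\frac1{2i}\int_{\partial R}\frac{c_n(s)e^{st}\zeta(s)}{\sin\pi s}\,ds,
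\]
the integrand being $O(|s+1|^{-1/2})$ near $-1$. On the four sides of the rectangle, for $n$ large,
\[
|\zeta(s)/\sin\pi s|\le C(1+|s|)^2e^{-\gamma|\im s|}.
\]

We start with the vertical sides. The product formula for $\Gamma$ gives $|\Gamma(x+ir)|\ge\Gamma(x)e^{-r^2/(2x-2)}$ for $x>1$, and we have $|\Gamma(\frac12+ir)|^2=\pi/\cosh\pi r$. Hence
\[
|c_n(x+ir)|\le Cn^{x/2}(1+|r|)^{1/2}e^{(\pi+\varepsilon)|r|/4}\qquad\text{for }x\in\{-\tfrac32,-\tfrac12\},\ |r|\le\varepsilon n .
\]
As $(\pi+\varepsilon)/4<\gamma$, the left side contributes $O(n^{-3/4})$. By the symmetry of $c_n$, the right side contributes $O(n^2e^{nt})$.

On the horizontal sides, write $s=n(q\pm i\varepsilon)$. By \eqref{stir1}, the integrand is at most $Cn^{9/4}e^{nF(q)}$, where $F(q):=\frac12\re S(q+i\varepsilon)+qt-\gamma\varepsilon$. Now
\[
\re S(i\varepsilon)=\frac{\pi\varepsilon}2+\varepsilon\arctan\varepsilon-\frac12\log(1+\varepsilon^2)\le\frac{\pi\varepsilon}2+\varepsilon^2,
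\]
so $F(0)\le-\varepsilon^2/2$. If $t$ is sufficiently negative, $F$ decreases on $[0,1]$. Since $q$ lies within $O(1/n)$ of $[0,1]$, these two sides contribute an exponentially small amount.

On the slit, write $s=-1-r$. The two boundary values of $c_n$ are purely imaginary and opposite, with modulus
\[
n^{-(1+r)/2}\,r^{1/2}\,\Gamma(1-r)^{-1/2}\big(1+O(1/n)\big).
\]
Altogether,
\[
P_n(e^t)=\pm n^{-1/2}\int_0^{1/2}n^{-r/2}r^{-1/2}\Psi(r)\,dr+O(n^{-3/4}),\qquad
\Psi(r):=\frac{r\,e^{-(1+r)t}\zeta(-1-r)}{\Gamma(1-r)^{1/2}\sin\pi r}.
\]
The function $\Psi$ is analytic on $[0,\frac12]$, does not depend on $n$, and is not identically zero. Let $l$ be its order of vanishing at $0$. Watson's lemma gives $|P_n(e^t)|\asymp n^{-1/2}(\log n)^{-l-1/2}$, which proves the claim.
\end{proof}

We can now count the zeros in the unit interval. Recall that
\[
\kappa(\gamma)=\frac\gamma\pi\ \text{ on }\Big[0,\frac\pi4\Big],\qquad
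\kappa(\gamma)=1-\frac{3\gamma}\pi\ \text{ on }\Big[\frac\pi4,\frac\pi3\Big],\qquad
\kappa(\gamma)=0\ \text{ on }\Big[\frac\pi3,\pi\Big].
\]

\begin{lem}\label{lem.count}
Almost surely, $N_n([0,1])/n$ and $N_n((0,1))/n$ both converge to $\kappa(\gamma)/2$.
\end{lem}

\begin{proof}
Write $\{t<0:\beta(t)>\gamma\}=(t_*,0)$. Thus $t_*=-\infty$ if $\gamma\le\pi/4$, $e^{2t_*}=-2\cos2\gamma$ if $\pi/4<\gamma<\pi/3$, and $t_*=0$ otherwise. On $(t_*,0)$, set $\chi(t):=\frac1\pi\im g'(t+i\gamma)\ge0$. In the first two cases, $\im g(i\gamma)=\gamma/2$. Moreover $g(t+i\gamma)\to0$ as $t\to-\infty$, and in the second case $1+e^{2t_*+2i\gamma}=e^{i(4\gamma-\pi)}$. In all cases, therefore,
\begin{equation}\label{mass}
\int_{t_*}^0\chi(t)\,dt=\frac{\kappa(\gamma)}2 .
\end{equation}

\emph{Upper bound.} Let $v$ be a limit function of $P_n$ and $\nu:=\frac1{2\pi}\Delta v$. By \eqref{major},
\[
v(t+iy)\le U(t+iy):=u\big(t+i(\gamma-|y|)^+\big),\qquad|y|\le\pi .
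\]
We claim that $v(t)=U(t)$ for all $t\le0$. If $\gamma=0$, this is Lemma \ref{lem.edge}. Let $\gamma>0$.
\begin{itemize}
\item For $t\in(t_*,0)$, Lemma \ref{lem.hopf} with $y_0=0$ gives $v(t+iy)=U(t+iy)$ for $-\gamma<y<0$. Upper semicontinuity then gives $v(t)=U(t)$.
\item If $t_*>-\infty$, then $v\le U=0$ in the connected open set $\{t<t_*,\ |y|<\gamma-\beta(t)\}$. By Lemma \ref{lem.branch} and \eqref{hartogs}, $v\ge0$ at one point of this set. So $v$ vanishes identically there.
\item The points $t_*$ and $0$ follow by upper semicontinuity.
\end{itemize}
In the variable $z$, we thus have $v\ge0$ on $(0,1]$, hence also at $z=0$. As $v$ is finite on $[0,1]$, the measure $\nu$ has no atom there. It also gives no mass to the half-line $t<t_*$, near which $v=0$.

Let $[t_1,t_2]\subset(t_*,0)$. For $t$ near this interval and $y$ small, $U(t+iy)=U(t)+\pi\chi(t)|y|+O(y^2)$. Denote by $D(t,\rho)$ the disc with center $t$ and radius $\rho$. Jensen's formula gives, for small $r$,
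\[
\int_0^r\nu\big(D(t,\rho)\big)\frac{d\rho}\rho=\int_0^{2\pi}v(t+re^{i\phi})\frac{d\phi}{2\pi}-v(t)
\le\int_0^{2\pi}U(t+re^{i\phi})\frac{d\phi}{2\pi}-U(t)=2r\chi(t)+O(r^2).
\]
Integrate over $t\in[t_1-r,t_2+r]$. The left side becomes at least $2r\,\nu([t_1,t_2])$, and letting $r\to0$ yields $\nu([t_1,t_2])\le\int_{t_1}^{t_2}\chi$. By \eqref{mass}, the compact segment $0\le z\le1$ has $\nu$-measure at most $\kappa(\gamma)/2$. This holds for every limit function, so $\limsup N_n([0,1])/n\le\kappa(\gamma)/2$.

\emph{Lower bound.} We may assume $0<\gamma<\pi/3$. Choose a real $m\in C^\infty(\T)$ with $m(\theta)+m(-\theta)=2$ on $\T$ and $m=2$ on $[\gamma,2\pi/3]$. Then $\re\xi^m_k=\xi_k$, so that $P_n=\re Q_n$ on the real line.

The measure $m^2\mu$ is supported in $[\gamma,4\pi/3]$ modulo $2\pi$. Hence \eqref{major} gives $v(w)\le u(w+i\gamma)$ for $-\gamma<y<\pi/6$, for every limit function $v$ of $Q_n$. By Lemma \ref{lem.hopf} with $y_0=\pi/6$, the whole sequence $\frac1n\log|Q_n(e^w)|$ converges in $\mathbb L^1_{\rm loc}(G)$ to the harmonic function $\re g(w+i\gamma)$. Note that $G$ contains $(t_*,0)$.

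Fix $[t_1,t_2]\subset(t_*,0)$ and an open rectangle $R\supset[t_1,t_2]$ whose closure lies in $G$. The function $Q_n(e^w)$ has $o(n)$ zeros in $R$. We write there
\[
Q_n(e^w)=B_n(w)\,\widetilde B_n(w)\,e^{nF_n(w)},
\]
where $F_n$ is holomorphic, and $B_n$ and $\widetilde B_n$ are the monic polynomials formed with the real and the non-real zeros in $R$. Their degrees are $o(n)$, so $\frac1n\log|B_n\widetilde B_n|\to0$ in $\mathbb L^1(R)$. The harmonic functions $\re F_n$ thus converge to $\re g(\cdot+i\gamma)$, and $F_n'\to g'(\cdot+i\gamma)$ locally uniformly in $R$.

Each linear factor of $\widetilde B_n$ turns by less than $\pi$ along $[t_1,t_2]$. So the argument of $\widetilde B_ne^{nF_n}$ increases by $\pi n\int_{t_1}^{t_2}\chi+o(n)$ along this interval. Since $P_n(e^t)=B_n(t)\re\big(\widetilde B_n(t)e^{nF_n(t)}\big)$, the function $P_n(e^t)$ has at least $n\int_{t_1}^{t_2}\chi-o(n)$ zeros in $[t_1,t_2]$. Letting $[t_1,t_2]$ exhaust $(t_*,0)$, we get $\liminf N_n((0,1))/n\ge\kappa(\gamma)/2$.
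\end{proof}

The rest of the real line is reached by symmetry.

\begin{thm}\label{thm1}
Under assumption \eqref{hyp}, we have in $\mathbb L^1$, as $n\to\infty$,
\[
\frac{N_n^+}n\to\kappa(\theta_+),\qquad\frac{N_n^-}n\to\kappa(\theta_-),\qquad\frac{N_n(\R)}n\to\kappa(\theta_+)+\kappa(\theta_-).
\]
Moreover, $N_n([-1,1])/n$ converges almost surely to $\frac12\big(\kappa(\theta_+)+\kappa(\theta_-)\big)$.
\end{thm}

\begin{proof}
Lemma \ref{lem.count} treats $[0,1]$. Let $\varsigma$ be a uniform random sign independent of $(\xi_k)$. The sequence $\varsigma(-1)^k\xi_k$ is stationary, and its spectral measure is $\mu$ translated by $\pi$. Filtering it by $h$ gives $\varsigma(-1)^k\xi_k^{h(\cdot+\pi)}$, so it satisfies the conclusion of Lemma \ref{lem.rec}. Its Kostlan polynomial is $\varsigma P_n(-x)$, so Lemma \ref{lem.count} also treats $[-1,0]$.

Finally, $x^nP_n(1/x)$ has the law of the Kostlan polynomial built on $(\xi_{-k})$. This sequence satisfies \eqref{hyp} and has spectral measure $\mu$. We deduce that $N_n((1,\infty))/n$ and $N_n((-\infty,-1))/n$ converge in probability to $\kappa(\theta_+)/2$ and $\kappa(\theta_-)/2$. All the ratios lie in $[0,1]$, so the convergence holds in $\mathbb L^1$.
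\end{proof}

\begin{rem}
The limiting proportion of real zeros is at most $1/2$, with equality exactly when $\theta_+=\theta_-=\pi/4$. An example is the Gaussian sequence whose spectral measure is uniform on $\{\pi/4\le|\theta|\le3\pi/4\}$.
\end{rem}

\section{Asymptotics of the expected number of zeros without a gap}
From now on, $(\xi_k)$ is centered Gaussian and $0\in\supp\mu$. We only discuss positive zeros, since negative ones are obtained by translating $\mu$ by $\pi$. The function $a$ of \eqref{defM} equals $-(\log W)'$, where
\[
W(\sigma):=\int e^{-\sigma\theta^2}d\mu(\theta).
\]
As $W$ is log-convex, $a$ is non-increasing. It is also bounded by $\pi^2$. We set
\[
\sigma(t):=ng''(t)=\frac n{2\cosh^2t},\qquad T_n:=\{t\in\R:\ \sigma(t)\ge A\log n\},
\]
where $A$ is a large constant. We first estimate the intensity $\rho_n$ of the zeros of $t\mapsto P_n(e^t)$ on $T_n$.

\begin{lem}\label{lem.bulk}
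There is an absolute constant $C_0$ with the following property. For every small $\delta>0$ there is $A$ such that, with $b_\pm:=1\pm C_0\delta$, for all large $n$ and all $t\in T_n$,
\[
b_-\,\sigma(t)\sqrt{a(b_+\sigma(t))}-\frac1n\le\pi\rho_n(t)\le b_+\,\sigma(t)\sqrt{a(b_-\sigma(t))}+\frac1n .
\]
\end{lem}

\begin{proof}
Fix $t\in T_n$ and write $\sigma=\sigma(t)$. By \eqref{logder}, the variance of $P_n(e^t)$ is positive. So the zeros in $T_n$ are almost surely simple, and the Kac--Rice formula \cite[Theorem 3.2]{AW} applies. In view of \eqref{repr}, it reads
\begin{equation}\label{KR}
\pi^2\rho_n(t)^2=\min_{\lambda\in\R}\frac{\int|\Phi_n'(t+i\theta)-\lambda\Phi_n(t+i\theta)|^2d\mu(\theta)}{\int|\Phi_n(t+i\theta)|^2d\mu(\theta)} .
\end{equation}
Introduce the even, non-negative kernel $K(\theta):=|\Phi_n(t+i\theta)|^2/\Phi_n(t)^2$, and put $L:=\Phi_n'/\Phi_n$. Note that $L(t)\in[0,n]$. For $|\theta|\le\delta$ and $n$ large, \eqref{logder} gives $L'(t+i\theta)=\sigma(1+O(\delta))$, whence
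\begin{equation}\label{Lexp}
L(t+i\theta)=L(t)+i\sigma\theta\,(1+O(\delta)),\qquad(\log K)'(\theta)=-2\im L(t+i\theta)=-2\sigma\theta\,(1+O(\delta)).
\end{equation}
For a suitable $C_0$, the function $K(\theta)e^{b_-\sigma\theta^2}$ is therefore non-increasing on $[0,\delta]$, and $K(\theta)e^{b_+\sigma\theta^2}$ is non-decreasing. Let $a_\delta$ be defined like $a$, with $\mu$ restricted to $[-\delta,\delta]$. Chebyshev's inequality for monotone functions gives
\begin{equation}\label{cheb}
a_\delta(b_+\sigma)\le\Theta:=\frac{\int_{|\theta|\le\delta}\theta^2K\,d\mu}{\int_{|\theta|\le\delta}K\,d\mu}\le a_\delta(b_-\sigma).
\end{equation}

We next show that the range $|\theta|>\delta$ is negligible. We have $\Phi_n(t)\ge(\sum_kc_n(k)^2e^{2kt})^{1/2}=e^{ng(t)}$. By \eqref{upper} and \eqref{drop}, for $|\theta|>\delta$,
\[
K(\theta)+\frac{|\Phi_n'(t+i\theta)-L(t)\Phi_n(t+i\theta)|^2}{\Phi_n(t)^2}\le Cn^6e^{-\sigma\delta^2/2}.
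\]
On the other hand, $\int_{|\theta|\le\delta}K\,d\mu\ge\mu([-\frac\delta4,\frac\delta4])\,e^{-\sigma\delta^2/8}$, and this mass is positive since $0\in\supp\mu$. If $A$ is large, the first quantity is at most $n^{-6}$ times the second. The same comparison for the weights $e^{-b_\pm\sigma\theta^2}$ gives $|a_\delta(b_\pm\sigma)-a(b_\pm\sigma)|\le n^{-6}$.

For the upper bound, take $\lambda=L(t)$ in \eqref{KR}. For the lower bound, discard $|\theta|>\delta$ in the numerator and use $|L-\lambda|\ge|\im L|$. By \eqref{Lexp}, after increasing $C_0$ if necessary, we get
\[
b_-^2\sigma^2\Theta\le\pi^2\rho_n(t)^2\le b_+^2\sigma^2\Theta+n^{-6}.
\]
The result follows from \eqref{cheb} and $\sigma\le n$.
\end{proof}

The zeros near $0$ and $\infty$ are few.

\begin{lem}\label{lem.ends}
The expected number of zeros of $t\mapsto P_n(e^t)$ in $\R\setminus T_n$ is $O(\log n)$.
\end{lem}

\begin{proof}
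If $t\notin T_n$, then $e^{-|t|}\le x_n:=(2A\log n/n)^{1/2}$. On the circle $|z|=2x_n$,
\[
\E|P_n(z)|\le\sum_kc_n(k)|z|^k\le\sqrt{n+1}\,(1+4x_n^2)^{n/2}.
\]
By Jensen's formula, the expected number of zeros of $P_n$ in $\{|z|\le x_n\}$ is at most
\[
\frac1{\log2}\Big(\frac12\log(n+1)+2nx_n^2-\E\log|\xi_0|\Big)=O(\log n).
\]
The same bound holds for $z^nP_n(1/z)$.
\end{proof}

We extend the definition \eqref{defM} of $M$ to all positive reals. It is insensitive to small dilations.

\begin{lem}\label{lem.stable}
For $x>0$ and $b\ge1$, we have $(1-\eta(b))M(x)\le M(bx)\le bM(x)$, where $\eta(b)$ depends only on $b$ and tends to $0$ as $b\to1$.
\end{lem}

\begin{proof}
The upper bound follows from the monotonicity of $a$ and the formula
\begin{equation}\label{Mscaled}
M(x)=\frac x{2\pi}\int_0^1\sqrt{\frac{a(xq/2)}{1-q}}\,dq .
\end{equation}
The function $f_b(q):=(1-q)^{-1/2}-(1-q/b)^{-1/2}$ is non-negative and non-decreasing on $[0,1)$. Set $\eta(b):=\int_0^1f_b$. By Chebyshev's inequality,
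\[
M(x)-M(bx)\le\frac1\pi\int_0^{x/2}\sqrt{a(\sigma)}\,f_b\Big(\frac{2\sigma}x\Big)d\sigma\le\frac{\eta(b)}\pi\int_0^{x/2}\sqrt{a(\sigma)}\,d\sigma\le\eta(b)M(x).\qedhere
\]
\end{proof}

These three lemmas give the expected number of positive zeros.

\begin{thm}\label{thm2}
Let $(\xi_k)$ be a centered stationary Gaussian sequence with $0\in\supp\mu$. For every $\varepsilon>0$ there is a constant $C=C(\varepsilon,\mu)$ such that, for all $n\ge2$,
\[
\big|\E[N_n^+]-M(n)\big|\le\varepsilon M(n)+C\log n .
\]
In particular, $\E[N_n^+]\sim M(n)$ whenever $M(n)/\log n\to\infty$.
\end{thm}

\begin{proof}
Since $|\sigma'(t)|=2\sigma(t)\sqrt{1-2\sigma(t)/n}$, a change of variables gives, for $b>0$,
\[
\frac1\pi\int_\R\sigma(t)\sqrt{a(b\sigma(t))}\,dt=\frac{M(bn)}b .
\]
The interval $T_n$ has length $O(\log n)$, and $\int_{\R\setminus T_n}\sigma(t)\,dt=O(\log n)$. Lemmas \ref{lem.bulk} and \ref{lem.ends} thus yield, for each small $\delta$,
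\[
\frac{b_-}{b_+}M(b_+n)-O(\log n)\le\E[N_n^+]\le\frac{b_+}{b_-}M(b_-n)+O(\log n).
\]
We conclude by Lemma \ref{lem.stable}, choosing $\delta$ small in terms of $\varepsilon$.
\end{proof}

Since $M$ is an Abel transform of the monotone function $\sqrt a$, the formula can be inverted. This characterizes the square root law.

\begin{thm}\label{thm3}
Let $(\xi_k)$ be as in Theorem \ref{thm2} and let $\alpha\in[0,\infty)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\E[N_n^+]/\sqrt n\to\sqrt\alpha/2$ as $n\to\infty$;
\item[(ii)] for every $\lambda>0$, $\mu([-\lambda\varepsilon,\lambda\varepsilon])/\mu([-\varepsilon,\varepsilon])\to\lambda^\alpha$ as $\varepsilon\to0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Karamata's Tauberian theorem \cite[Section XIII.5]{Fel}, condition (ii) holds if and only if $W(b\sigma)/W(\sigma)\to b^{-\alpha/2}$ as $\sigma\to\infty$, for every $b>0$. This means that $\int_\sigma^{b\sigma}a\to\frac\alpha2\log b$. As $a$ is monotone, it is equivalent to
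\begin{equation}\label{alimit}
\sigma\,a(\sigma)\to\alpha/2 .
\end{equation}
By Theorem \ref{thm2} and Lemma \ref{lem.stable}, condition (i) is equivalent to $M(x)/\sqrt x\to\sqrt\alpha/2$ as $x\to\infty$ through the reals.

If \eqref{alimit} holds, dominated convergence in \eqref{Mscaled} gives
\[
\frac{M(x)}{\sqrt x}\to\frac1{2\pi}\int_0^1\sqrt{\frac\alpha{q(1-q)}}\,dq=\frac{\sqrt\alpha}2 .
\]
Conversely, suppose that $M(x)/\sqrt x\to\sqrt\alpha/2$. We have $M(2x)/\sqrt x=\frac1\pi\int_0^x\sqrt{a(\sigma)/(x-\sigma)}\,d\sigma$. By Fubini's theorem, as $X\to\infty$,
\[
\int_0^X\sqrt{a(\sigma)}\,d\sigma=\int_0^X\frac{M(2x)}{\sqrt x}\,\frac{dx}{\sqrt{X-x}}=\big(\sqrt{2\alpha}+o(1)\big)\sqrt X .
\]
Since $\sqrt a$ is monotone, this relation may be differentiated, which gives \eqref{alimit}.
\end{proof}

\begin{rem}
If $\mu$ is regularly varying at $0$ and $\pi$, in the sense of (ii), with indices $\alpha_+$ and $\alpha_-$, then
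\[
\frac{\E[N_n(\R)]}{\sqrt n}\to\frac{\sqrt{\alpha_+}+\sqrt{\alpha_-}}2 .
\]
The law \eqref{sqrtlaw} thus holds asymptotically as soon as $\mu$ has, near each of these two points, a density with a finite positive limit. For fractional Gaussian noise with Hurst index $H\in(0,1)$, the spectral density is positive and continuous at $\pi$, and equivalent to a multiple of $|\theta|^{1-2H}$ at $0$, see \cite{Ber}. The limit is then $\frac12(1+\sqrt{2-2H})$. For a constant correlation in $(0,1)$, the measure $\mu$ has an atom at $0$ and the limit is $\frac12$.
\end{rem}

\begin{rem}
By Chebyshev's inequality, $M(n)\asymp\int_0^{n/2}\sqrt a$. If $\mu$ is an atom at $0$ plus a density proportional to $|\theta|^{\lambda-1}$ with $0<\lambda<2$, then $a(\sigma)\asymp\sigma^{-1-\lambda/2}$ and $\E[N_n^+]\asymp n^{1/2-\lambda/4}$. If $\mu$ has a density proportional to $\exp(-|\theta|^{-\lambda})$ with $\lambda>0$, Laplace's method gives $a(\sigma)\sim(\lambda/2\sigma)^{2/(\lambda+2)}$, and $\E[N_n^+]\asymp n^{(\lambda+1)/(\lambda+2)}$. Together with Theorems \ref{thm1} and \ref{thm3}, these examples realize every exponent in $(0,1]$.
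\end{rem}

\begin{thebibliography}{99}
\bibitem{ADP} J. Angst, F. Dalmao, G. Poly. On the real zeros of random trigonometric polynomials with dependent coefficients. \emph{Proc. Amer. Math. Soc.} 147 (2019).
\bibitem{APP} J. Angst, T. Pautrel, G. Poly. Real zeros of random trigonometric polynomials with dependent coefficients. \emph{Trans. Amer. Math. Soc.} 375 (2022).
\bibitem{AW} J.-M. Aza\"is, M. Wschebor. \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.
\bibitem{BBS} J. Benatar, A. Borichev, M. Sodin. Zero distribution of power series and binary correlation of coefficients. arXiv:2104.04812.
\bibitem{Ber} J. Beran. \emph{Statistics for Long-Memory Processes}. Chapman and Hall, 1994.
\bibitem{BD} P. Bleher, X. Di. Correlations between zeros of non-Gaussian random polynomials. \emph{Int. Math. Res. Not.} (2004).
\bibitem{BNS} A. Borichev, A. Nishry, M. Sodin. Entire functions of exponential type represented by pseudo-random and random Taylor series. \emph{J. Anal. Math.} 133 (2017).
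\bibitem{Dal} F. Dalmao. Asymptotic variance and CLT for the number of zeros of Kostlan Shub Smale random polynomials. \emph{C. R. Math. Acad. Sci. Paris} 353 (2015).
\bibitem{Dun} J. E. A. Dunnage. The number of real zeros of a random trigonometric polynomial. \emph{Proc. London Math. Soc.} 16 (1966).
\bibitem{DTH} M. H. Duong, H. M. Tran, T. A. Han. On the expected number of internal equilibria in random evolutionary games with correlated payoff matrix. arXiv:1708.01672.
\bibitem{EK} A. Edelman, E. Kostlan. How many zeros of a random polynomial are real? \emph{Bull. Amer. Math. Soc.} 32 (1995).
\bibitem{EN} A. Eremenko, D. Novikov. Oscillation of Fourier integrals with a spectral gap. \emph{J. Math. Pures Appl.} 83 (2004).
\bibitem{Fel} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.
\bibitem{FK} H. Flasche, Z. Kabluchko. Real zeroes of random analytic functions associated with geometries of constant curvature. \emph{J. Theoret. Probab.} 33 (2020).
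\bibitem{Gle} R. Glendinning. The growth of the expected number of real zeros of a random polynomial. \emph{J. Austral. Math. Soc. Ser. A} 46 (1989).
\bibitem{Hor} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 1983.
\bibitem{Kac} M. Kac. On the average number of real roots of a random algebraic equation. \emph{Bull. Amer. Math. Soc.} 49 (1943).
\bibitem{Kos} E. Kostlan. On the distribution of roots of random polynomials. In \emph{From Topology to Computation: Proceedings of the Smalefest}. Springer, 1993.
\bibitem{LO} J. E. Littlewood, A. C. Offord. On the number of real roots of a random algebraic equation. \emph{J. London Math. Soc.} 13 (1938).
\bibitem{Mat} J. Matayoshi. The real zeros of a random algebraic polynomial with dependent coefficients. arXiv:0906.1996.
\bibitem{Muk} S. Mukeru. Average number of real zeros of random algebraic polynomials defined by the increments of fractional Brownian motion. arXiv:1708.00776.
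\bibitem{Olv} F. W. J. Olver. \emph{Asymptotics and Special Functions}. Academic Press, 1974.
\bibitem{Sam} M. Sambandham. On the average number of real zeros of a class of random algebraic curves. \emph{Pacific J. Math.} 81 (1979).
\bibitem{TV} T. Tao, V. Vu. Local universality of zeroes of random polynomials. \emph{Int. Math. Res. Not.} (2015).
\end{thebibliography}

\end{document}
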